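# A short proof of the large-time asymptotics of the defocusing NLS equation with nonzero background in the solitonless region

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Fan used the $\bar\partial$ steepest descent method to find the large-time asymptotics of the defocusing NLS equation with nonzero background in the region $|x/2t|>1$. We give a short proof that uses no $\bar\partial$ problem, no matching of parametrices and no small-norm Riemann–Hilbert theory. A contraction argument bounds two entries of the Jost solutions in a Hardy space, uniformly in time. We pair them with one explicit scalar test function, apply Cauchy's theorem, and integrate by parts once. The hypotheses are unchanged, the error term is slightly smaller, and some errors in the stated formula are corrected.

## 1. Introduction

### 1.1. The theorem

Consider
$$iq_t+q_{xx}-2(|q|^2-1)q=0,\qquad q(\cdot,0)=q_0\in\tanh x+H^{4,4}(\mathbb R),\tag{1}$$
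where $H^{4,4}=\{f\in H^4: x^4f\in L^2\}$. Let $\sigma_1,\sigma_3$ be the Pauli matrices. The Jost solutions $\psi^\pm$ are defined by
$$\psi^\pm_x=i\sigma_3\left[\begin{pmatrix}0&\bar q\\ q&0\end{pmatrix}-\frac{z+z^{-1}}2\right]\psi^\pm,\qquad m^\pm:=\psi^\pm e^{ix(z-z^{-1})\sigma_3/2}\to \mathbf 1\pm\frac{\sigma_1}{z}\quad(x\to\pm\infty).$$
At $t=0$ and for real $z\ne0,\pm1$, write $\psi^-=\psi^+\begin{pmatrix}a&\bar b\\ b&\bar a\end{pmatrix}$, where $|a|^2-|b|^2=1$. Put
$$r=r_+=\frac ba,\qquad r_-(z)=-\frac{b(-z)}{\overline{a(-z)}},\qquad n=-\frac1{2\pi}\log(1-|r|^2).$$

Let $\xi=x/(2t)$ with $\pm\xi>1$. Define $\kappa>0$ and the other parameters by
$$\cosh\kappa=\frac{|\xi|+\sqrt{\xi^2+8}}4,\qquad \mu=4\sqrt{\xi^2+8}\,\sinh\kappa,$$
$$\nu(y)=n(\pm e^y),\qquad \nu_0=\nu(\kappa),\qquad \alpha=2\int_\kappa^\infty\nu(y)\,dy,$$
$$\Theta=4t\frac{\sinh^3\kappa}{\cosh\kappa}-\nu_0\log(4t\mu\sinh^2\kappa)+2\int_\kappa^\infty\nu'(y)\log\frac{\sinh\frac{y-\kappa}2}{\sinh\frac{y+\kappa}2}\,dy,$$
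$$\Phi=\Theta+\frac\pi4+\arg r_\pm(e^\kappa)+\arg\Gamma(1+i\nu_0),\qquad h=2\sqrt{\nu_0/\mu}\,\sinh(\kappa+i\Phi).$$
If $r_\pm(e^\kappa)=0$, its argument is arbitrary and $h=0$.

**Theorem 1.** *Let $q$ solve (1), and let $\Xi\subset(1,\infty)$ be compact. There are $\delta,t_0>0$ such that*
$$q(x,t)=\pm e^{-i\alpha}\left(1+t^{-1/2}h\right)+O(t^{-3/4-\delta}),$$
*uniformly for $t\ge t_0$ and $\pm\xi\in\Xi$.*

There is no smallness assumption. Solitons are allowed, and so is the generic case $|r(\pm1)|=1$.

### 1.2. Earlier work and what is new

Vartanian [V] obtained such asymptotics, with error $O(t^{-1}\log t)$, by the Deift–Zhou method [DZ1]. He assumed Schwartz-class data and the non-generic condition $\|r\|_\infty<1$. Cuccagna and Jenkins [CJ] developed the scattering theory for the class (1) and treated $|\xi|<1$.

Wang and Fan [WF, Theorem 8.1] treated $|\xi|>1$ in this class, with error $O(t^{-3/4})$. Theirs is the only proof I know at this generality. It follows the $\bar\partial$ method of Dieng, McLaughlin and Miller [DMM] and requires:

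- the conversion of poles into jumps;
- non-analytic extensions to twelve sectors, with special ones near $z=\pm1$;
- an outer model, two local matrix models and their decoupling;
- a small-norm Riemann–Hilbert problem and a $\bar\partial$ problem.

The real-variable method of Varzugin and Do (see [Do]) also passes through a chain of Riemann–Hilbert problems.

**What is new is the proof**, which has none of these steps. It rests on one a priori bound (Lemma 2) and one contour identity, (13). It also gives the small gain $\delta$. From the usual method we keep the scalar function $T$ of [DZ1, CJ] and the parabolic cylinder functions introduced in this context by Its [I]. They produce the integrals and the Gamma function in the answer.

Several ideas come from elsewhere. For $\|r\|_\infty<1$, the $L^2$ contraction behind Lemma 2 is standard [DZ2], and passing to $p$ slightly above $2$ is Bojarski's interpolation trick. Discarding the analytic part of a symbol is basic to the Hankel operator approach to scattering [GR]. Piorkowski [P] used a priori $L^p$ bounds in place of local parametrices. Testing against an approximate solution was used in physical space by Ifrim and Tataru [IT]. Our integration by parts is that of Erdélyi's proof of stationary phase [E].

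Besides textbook analysis, we quote only the direct scattering facts in Section 2 and two classical formulas for $D_\beta$. The former are also the starting point of [WF], and they contain no estimate that is uniform in time.

### 1.3. Comparison with the formula in [WF]

The statement in the arXiv version of [WF] needs three corrections. There the phase is $\theta=\phi/2$, with $\phi$ as in Section 2, and the stationary points are $\xi_1=\pm e^{-\kappa}$ and $\xi_2=1/\xi_1$. The set $I(\xi)$ is $(0,\xi_1)\cup(\xi_2,\infty)$ for $\xi>1$, and $(0,\infty)\cup(\xi_2,\xi_1)$ for $\xi<-1$.

1. The printed $\alpha(\infty)$ has a spurious exponential. The proof in [WF] uses $\alpha(\infty)=\int_{I(\xi)}n(z)\,dz/z$. For $\xi>1$ this is our $\alpha$.

2. For $\xi<-1$, letting $z\to0$ in the trace formula (S2) below gives $-e^{-i\alpha}=e^{-i\alpha(\infty)}\prod_jz_j^2$. The soliton factor $\prod_j z_j^2$ is missing in [WF]. It is necessary: $q=\tanh x$ has $r=0$ and tends to $-1$ in this region.

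3. The printed $h$ has an extra factor $(2t)^{-1/2}$, and its phases need correction (the printed $\Phi_2$ is not real). Since $2|\theta''(\xi_k)|=\mu/\xi_k^2$, our $h$ has exactly the form used there:
$$h=\frac{\sqrt{\nu_0/2}}{i(1-\xi_1^2)}\left[\frac{\xi_1^2e^{-i\Phi_1}+e^{i\Phi_1}}{\sqrt{|\theta''(\xi_1)|}}+\frac{e^{-i\Phi_2}+\xi_1^2e^{i\Phi_2}}{\sqrt{|\theta''(\xi_2)|}}\right],\qquad \Phi_1=\Phi-\frac\pi2,\quad\Phi_2=-\Phi-\frac\pi2 .$$

## 2. Reduction to a scalar relation

The function $\tilde q(x,t)=-q(-x,t)$ also solves a problem of the form (1). Its Jost solutions are $\psi^\mp(-x,-z)$. So its scattering matrix at $z$ is the inverse of that of $q$ at $-z$, and its reflection coefficient is $r_-$. **It therefore suffices to treat $\xi\in\Xi$.**

From now on $t$ is large. Unless we say that $(x,t)$ is fixed, all constants depend only on $q_0$ and $\Xi$. Put
$$\phi(z)=2\xi(z-z^{-1})-(z^2-z^{-2}),\qquad f^*(z)=f(1/z).$$
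Thus $\phi^*=-\phi$. The star does not denote complex conjugation.

We use the following facts from [CJ, §§3–5], where it is also shown that the solution is global and stays in the class (1).

**(S1)** The function $r$ lies in $H^1(\mathbb R)$ and is $C^1$ away from $0,\pm1$. Moreover $r^*=\bar r$, $|r(z)|<1$ for $z\ne\pm1$, and $r=O(z^{-2})$ at infinity.

**(S2)** The function $a$ is analytic in $\mathbb C_+$ and continuous up to $\mathbb R\setminus\{0,\pm1\}$. It has finitely many zeros $z_j$, all simple and on the unit circle. We have $a=1+O(1/z)$ at infinity, $a=-1+O(z)$ at $0$, and
$$a(z)=\prod_j\frac{z-z_j}{z-\bar z_j}\,\exp\left(-i\int_{\mathbb R}\frac{n(y)}{y-z}\,dy\right).$$

**(S3)** Fix $(x,t)$. The entries $m^+_{22},m^-_{21}$ are analytic in $\mathbb C_+$, and $m^-_{22},m^+_{21}$ are analytic in $\mathbb C_-$. They are continuous up to $\mathbb R\setminus\{0\}$, and $zm^\pm_{21}=\pm(m^\pm_{22})^*$. At infinity in these half-planes, $m^\pm_{22}=1+O(1/z)$ and $zm^\pm_{21}=q+O(1/z)$.

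**(S4)** On $\mathbb R\setminus\{0,\pm1\}$ we have $m^-_{21}/a=m^+_{21}+re^{it\phi}m^+_{22}$. The residue of $m^-_{21}/a$ at $z_j$ is $c_je^{it\phi(z_j)}m^+_{22}(z_j)$, with $c_j$ independent of $(x,t)$.

In $\mathbb C_+$ define $g=m^+_{22}$ and $F=zm^-_{21}/a$, and on $\mathbb R$ put $\rho=zr$. Then
$$F=g^*+\rho e^{it\phi}g\quad\text{on }\mathbb R,\qquad g(\infty)=F(0)=1,\qquad g(0)=F(\infty)=q(x,t).\tag{2}$$

To account for the poles of $F$, set
$$\Pi(z)=\sum_j\frac{c_je^{it\phi(z_j)}}{z-z_j},\qquad f=\frac{F-1}z-\Pi g .$$
The numerators in $\Pi$ are $O(e^{-ct})$, because $\operatorname{Im}\phi(e^{iv})=4\sin v\,(\xi-\cos v)>0$ for $0<v<\pi$.

Since $n\ge0$, (S2) shows that $1/a$ is bounded away from the points $z_j$. Hence, for fixed $(x,t)$, both $g-1$ and $f$ are analytic and $O(1/(1+|z|))$ in $\mathbb C_+$.

## 3. The a priori bound

Let $\mathcal H^p_\pm$ be the Hardy spaces of $\mathbb C_\pm$, and let $P_\pm$ be the Riesz projections, so that $P_++P_-=1$.

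**Lemma 2.** *There is $p>2$ such that $\|g-1\|_{L^p(\mathbb R)}+\|f\|_{L^p(\mathbb R)}\le C$.*

*Proof.* Put $U=g-1$, $V=(g^*-1)/z$ and $R=re^{it\phi}-\Pi$. For every $p>1$ we have $U,f\in\mathcal H^p_+$ and $V,f^*/z\in\mathcal H^p_-$. Relation (2) and its image under the star read
$$f=V+R+RU,\qquad f^*/z=U+R^*/z+R^*V.\tag{3}$$
On $\mathbb R$, both $|R|$ and $|R^*/z|$ are at most $C/(1+|z|)$.

The only obstacle to a contraction is that $|r(\pm1)|$ may equal $1$. However, $\phi'(\pm1)=4(\xi\mp1)>0$. Take smooth bumps $0\le\chi_\pm\le1$ with $\chi_\pm(\pm1)=1$, on whose disjoint compact supports $\phi'\ge c$ and $|r-r(\pm1)|<1$. Put $\chi=r(1)\chi_++r(-1)\chi_-$. Then $|r-\chi|<1$ everywhere. By continuity and decay, $\|r-\chi\|_\infty<\vartheta$ for some $\vartheta<1$.

Two integrations by parts give $\int\chi e^{it\phi+iyz}dz=O((t+y)^{-2})$ for $y\ge0$. Integrating in $y$ gives $\|P_-(\chi e^{it\phi})\|_\infty=O(1/t)$. Thus $k=P_+(\chi e^{it\phi})\in\mathcal H^\infty_+$ satisfies
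$$\|R-k\|_\infty=\|(r-\chi)e^{it\phi}+P_-(\chi e^{it\phi})-\Pi\|_\infty\le\vartheta$$
for large $t$. Since $kU\in\mathcal H^p_+$ and $k^*V\in\mathcal H^p_-$, projecting (3) gives
$$V=-P_-\big(R+(R-k)U\big),\qquad U=-P_+\big(R^*/z+(R-k)^*V\big).$$

By Riesz–Thorin, $N_p=\|P_\pm\|_{L^p\to L^p}\to1$ as $p\downarrow2$. Fix $p>2$ with $\vartheta N_p<1$. Then
$$\|U\|_p+\|V\|_p\le C+\vartheta N_p(\|U\|_p+\|V\|_p).$$
This bounds $U$ and $V$, and (3) then bounds $f$. ∎

**The strip.** From now on we use the variable $w=u+iv$, where $z=e^w$. We keep the names of all functions, and primes now denote derivatives in $w$. The half-plane becomes the strip $S=\{0<v<\pi\}$, and $z=0,\infty$ become $u=-\infty,+\infty$. The star becomes $w\mapsto-w$ modulo $2\pi i$. On each of the two lines of $\partial S$ it is the reflection $u\mapsto-u$.

The phase is $\phi=4\xi\sinh w-2\sinh2w$. Since $\xi=\cosh2\kappa/\cosh\kappa$,
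$$\phi'(w)=4(\cosh\kappa-\cosh w)\Big(2\cosh w+\frac1{\cosh\kappa}\Big),\qquad \phi(\kappa)=\frac{4\sinh^3\kappa}{\cosh\kappa},\qquad\phi''(\kappa)=-\mu.\tag{4}$$

Fix $0<\varepsilon<\frac14\min(1,\kappa)$, independent of $\xi\in\Xi$ and less than half the distance from the poles of $F$ to $\partial S$. One more smallness condition on $\varepsilon$ is imposed in (14). Lemma 2 gives
$$\big\|e^{-|u|}(|g|+|F|)(u+iv)\big\|_{L^p(du)}\le C\qquad\text{if }0<\min(v,\pi-v)\le\varepsilon,\tag{5}$$
$$(|g|+|F|)(u+iv)\le Cv^{-1/p}\qquad\text{if }|u|\le\kappa+1,\ 0<v\le\varepsilon.\tag{6}$$

Indeed, let $X$ be $g-1$ or $f$. The function $e^u|X|^p$ is subharmonic in $S$ and, for fixed $(x,t)$, is $O(e^{-|u|})$. Its integral in $u$ is therefore convex in $v$, and so at most $\int_{\mathbb R}|X|^pdz\le C$. Also $|X|\le C(\operatorname{Im}z)^{-1/p}$, by Cauchy's formula and Hölder's inequality. Now (5) and (6) follow from $F=1+zf+z\Pi g$, since $z\Pi$ is bounded in these ranges.

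The pointwise bound also gives $|g|\le C$ at the poles of $F$. Hence the residues of $F$ are $O(e^{-ct})$.

## 4. Two explicit functions

Put
$$I=\{u\in\mathbb R:|u|>\kappa\},\qquad J=(-\kappa,\kappa)\cup(\mathbb R+i\pi),\qquad K(w)=\tfrac12\coth\tfrac w2 .$$
The function $K$ is the $2\pi i$-periodic Cauchy kernel. By (S1), $\sup_I|r|\le1-c$. Also
$$e^{|u|/2}r'\in L^2(\partial S),\tag{7}$$
because $\int_{\partial S}|r'|^2e^{-u}|dw|=\int_{\mathbb R}|\partial_zr|^2dz$ and $|r'|$ is even in $u$.

Near $\kappa$ we use the variable
$$s=\tau(w-\kappa),\qquad\tau=e^{-i\pi/4}\sqrt{t\mu},$$
and the segments
$$\gamma_A=\kappa+(1+i)[-\varepsilon,\varepsilon],\qquad\gamma_B=\kappa+(1-i)[-\varepsilon,\varepsilon].$$
The variable $s$ is real on $\gamma_A$ and imaginary on $\gamma_B$. Diagonal segments and lines in the $w$-plane are always oriented from left to right. Across them, $[X]$ denotes the value of $X$ from above minus its value from below.

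### 4.1. The function $T$

Define
$$T(w)=\exp\left(-i\int_I\nu(y)K(y-w)\,dy\right).$$

**Lemma 3.** *We have $|T^{\pm1}|\le C$ and $T(-w)=1/T(w)$ off the cuts, and $T\to e^{\pm i\alpha/2}$ as $u\to\pm\infty$ for each $v\in(0,\pi)$. The boundary values from $S$ satisfy $TT^*=1$ on $J$ and $TT^*=(1-|r|^2)^{-1}$ on $I$. On $\gamma_A\cup\gamma_B$, with the principal argument,*
$$T(w)^2e^{it\phi(\kappa)}=e^{i\Theta}|s|^{2i\nu_0}e^{-2\nu_0\arg(\kappa-w)}\big(1+O(|v\log|v||)\big).\tag{8}$$

*Proof.* We have $\operatorname{Im}K(y-w)\,dy=\operatorname{Im}(e^y-z)^{-1}\,d(e^y)$, which has total variation at most $\pi$. This bounds $T^{\pm1}$. The symmetry holds because $\nu$ is even and $K$ is odd. The limits follow from $K(\pm\infty)=\pm\frac12$. On $I$, Plemelj's formula gives $T(u+i0)T(-u+i0)=T(u+i0)/T(u-i0)=e^{2\pi\nu(u)}$.

For (8), let $\Lambda(y,w)=\log\big(\sinh\frac{y-w}2/\sinh\frac{y+w}2\big)$, with the branch that is real for $w\in(-\kappa,\kappa)$. Then $\partial_y\Lambda=K(y-w)+K(-y-w)$, and integration by parts gives
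$$\log T(w)=i\nu_0\Lambda(\kappa,w)+i\int_\kappa^\infty\nu'(y)\Lambda(y,w)\,dy.$$
On the two segments,
$$\Lambda(\kappa,w)=\log\frac{\kappa-w}{2\sinh\kappa}+O(|v|),\qquad|\partial_w\Lambda(y,w)|\le C+\frac C{y-\kappa+|v|}.$$
By (S1) and (7), $\nu'$ is integrable on $(\kappa,\infty)$ and bounded near $\kappa$. So the last integral has $w$-derivative $O(|\log|v||)$, and it differs from its value at $w=\kappa$ by $O(|v\log|v||)$. Now use (4) and the definition of $\Theta$. ∎

### 4.2. The test function

We use two classical facts about the parabolic cylinder function $D_\beta$ [WW, §§16.5, 16.511]. The first is
$$Y_\beta(s):=s^{-\beta}e^{s^2/4}D_\beta(s)=1+O(s^{-2})\qquad(s\to\infty,\ \operatorname{Re}s\ge0),$$
locally uniformly in $\beta$. The second is
$$\frac{\sqrt{2\pi}}{\Gamma(-\beta)}D_{-\beta-1}(y)=e^{-i\pi(\beta+1)/2}D_\beta(iy)+e^{i\pi(\beta+1)/2}D_\beta(-iy).$$
Extend $Y_\beta$ to $\operatorname{Re}s<0$ as an even function. The second formula then says that, for real $y\neq0$,
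$$Y_\beta(iy+0)-Y_\beta(iy-0)=\frac{i\sqrt{2\pi}}{\Gamma(-\beta)}\,\frac{|y|^{-2\beta}}y\,e^{-y^2/2}\,Y_{-\beta-1}(y).\tag{9}$$

Put $c_A=\sqrt{\nu_0}\,e^{-\kappa-i\Phi-i\pi/4}$ and $c_B=\sqrt{\nu_0}\,e^{\kappa+i\Phi-i\pi/4}$. Then
$$c_Ac_B=-i\nu_0,\qquad (c_B-c_A)/\tau=t^{-1/2}h.$$
Define
$$A=Y_{i\nu_0}(is)+\frac{c_A}sY_{i\nu_0-1}(is),\qquad B=Y_{-i\nu_0}(s)+\frac{c_B}sY_{-i\nu_0-1}(s).$$
Both functions are bounded, also near $s=0$. Each $X\in\{A,B\}$ is analytic off the line containing $\gamma_X$, and $X=1+c_X/s+O(s^{-2})$ at infinity.

The upper sides of the two lines are $\operatorname{Im}s>0$ and $\operatorname{Re}s>0$, respectively. So (9) gives
$$[A]_{s=y}=-\frac{i\sqrt{2\pi}}{\Gamma(1-i\nu_0)}|y|^{-2i\nu_0}e^{-y^2/2}\Big(c_AY_{-i\nu_0}(y)-\frac{i\nu_0}yY_{-i\nu_0-1}(y)\Big),$$
$$[B]_{s=iy}=\frac{\sqrt{2\pi}}{\Gamma(1+i\nu_0)}|y|^{2i\nu_0}e^{-y^2/2}\Big(c_BY_{i\nu_0}(y)-\frac{\nu_0}yY_{i\nu_0-1}(y)\Big).$$
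The expressions in parentheses equal $c_AB$ and $c_BA$.

Let $r_0$ be the value of $r$ at $z=e^\kappa$. Then $\rho(\kappa)=e^\kappa r_0$, $\rho(-\kappa)=e^{-\kappa}\bar r_0$ and $|r_0|^2=1-e^{-2\pi\nu_0}$. The identity $|\Gamma(1+i\nu_0)|^2=\pi\nu_0/\sinh\pi\nu_0$ gives $\sqrt{2\pi\nu_0}=|\Gamma(1+i\nu_0)|\,|r_0|e^{\pi\nu_0/2}$. By the definition of $\Phi$, therefore,
$$\begin{aligned}[A]&=-\rho(-\kappa)\,e^{\pi\nu_0/2-i\Theta}\,|s|^{-2i\nu_0}e^{-|s|^2/2}\,B,\\ [B]&=\rho(\kappa)\,e^{\pi\nu_0/2+i\Theta}\,|s|^{2i\nu_0}e^{-|s|^2/2}\,A.\end{aligned}\tag{10}$$

Regard $A$ and $B$ as functions of $w$. Our test function is
$$\eta(w)=1+A^\sharp(w)+B^\sharp(-w),\qquad X^\sharp(w)=\frac1{2\pi i}\int_{\gamma_X}[X](y)K(y-w)\,dy.$$
It is $2\pi i$-periodic. Modulo $2\pi i$, it is analytic off $\gamma_A\cup(-\gamma_B)$, with at most logarithmic singularities at the four tips of these segments.

**Lemma 4.** *Outside any fixed neighbourhood of the tips, $|\eta|\le C$. Moreover,*
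$$\begin{aligned}[\eta]&=[A],&\eta^*&=B+O(t^{-1/2})&&\text{on }\gamma_A,\\ [\eta^*]&=[B],&\eta&=A+O(t^{-1/2})&&\text{on }\gamma_B,\end{aligned}\tag{11}$$
$$\eta(\pm\infty)=1\mp\tfrac12t^{-1/2}h+O(e^{-ct}).\tag{12}$$

*Proof.* Cauchy's formula in two half-planes gives
$$X(w)-1=\frac1{2\pi i}\int\frac{[X](y)}{y-w}\,dy,$$
where the integral is over the whole line containing $\gamma_X$. By (10), $\int|[X]|\,|dy|=O(t^{-1/2})$, and the part outside $\gamma_X$ is $O(e^{-ct})$.

Let $|v|\le\pi$. Then $K(y-w)-(y-w)^{-1}$ is bounded for $y\in\gamma_X$. So $X^\sharp=X-1+O(t^{-1/2})$ at distance $\ge c$ from the discarded part of the line. Also $X^\sharp=O(t^{-1/2})$ at distance $\ge c$ from $\gamma_X$. These two estimates and Plemelj's formula give the bound on $\eta$ and (11).

Letting $w\to\infty$ in Cauchy's formula, perpendicular to the line, gives $\frac1{2\pi i}\int[X]\,dy=-c_X/\tau$. Hence $X^\sharp(\pm\infty)=\pm c_X/(2\tau)+O(e^{-ct})$, and (12) follows. ∎

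## 5. Proof of Theorem 1

In $S$ consider
$$W=TF\eta-T^{-1}g\eta^*.$$
By (2) and Lemma 3, its limits at the ends of the strip are
$$W(+\infty)=-W(-\infty)=e^{i\alpha/2}\,q(x,t)\,\eta(+\infty)-e^{-i\alpha/2}\eta(-\infty).$$
We will show that this number is small.

The function $W$ jumps across four slits $\ell$, which issue diagonally from $\pm\kappa$ and have height $\varepsilon$. The two *outer* slits lie over $I$ and carry the jumps of $\eta$. The two *inner* slits lie over $(-\kappa,\kappa)$ and carry the jumps of $\eta^*$.

### Step 1. A contour identity

On $\partial S$ define
$$(\omega,E,G)=\begin{cases}\big(\rho,\ e^{it\phi},\ Tg\eta\big)&\text{on }J,\\[2pt] \big(\rho^*/(1-|r|^2),\ e^{-it\phi},\ T^{-1}F\eta^*\big)&\text{on }I.\end{cases}$$
Since $\rho\rho^*=|r|^2$, relation (2) and its star give $F^*=(1-|r|^2)g+\rho^*e^{-it\phi}F$. With (2) and Lemma 3, this yields
$$W-\omega EG=X-X^*,\qquad X=\begin{cases}Tg^*\eta&\text{on }J,\\ TF\eta&\text{on }I.\end{cases}$$
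Thus $W-\omega EG$ is odd in $u$ on both lines of $\partial S$, and its integrals over $|u|<N$ vanish.

Apply the residue theorem to $W$ in the slit rectangle $S\cap\{|u|<N\}$, and let $N\to\infty$. By dominated convergence, each vertical side contributes $i\pi W(+\infty)$. The residues are $O(e^{-ct})$. With $\partial S$ positively oriented, we obtain
$$-2\pi i\,W(+\infty)=\int_{\partial S}\omega EG\,dw+\sum_\ell\int_\ell[W]\,dw+O(e^{-ct}).\tag{13}$$

### Step 2. One integration by parts

Let $L$ be one of the four components of $I\cup J$. To each $y\in L$ assign a direction pointing into $S$:

| $L$ | $(-\infty,-\kappa)$ | $(-\kappa,\kappa)$ | $(\kappa,\infty)$ | $\mathbb R+i\pi$ |
|---|---|---|---|---|
| $d(y)$ | $i-1$ | $i-y/\kappa$ | $i+1$ | $-i$ |

The segments $y+vd(y)$, $0\le v\le\varepsilon$, sweep out a convex region. At the finite endpoints of $L$ they are the slits over $L$. In this region $G$ is analytic, and $|G|\le C(|g|+|F|)$ by Lemmas 3 and 4.

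Put $\Delta(y)=\min(1,|y-\kappa|,|y+\kappa|)$. If $\varepsilon$ is small enough, then
$$|E(y+vd(y))|\le\exp\big(-ctv\,(v+\Delta(y))\,e^{2|y|}\big).\tag{14}$$
To see this, use
$$\operatorname{Im}\phi(u+iv)=\sin v\,\big(\phi'(u)+4(1-\cos v)\cosh2u\big).$$
Near the top line, the second factor is at least $ce^{2|u|}$. For real $y$, the point $u=\operatorname{Re}(y+vd(y))$ lies in $L$ and satisfies $\Delta(u)\ge\frac12(v+\Delta(y))$. By (4), $|\phi'(u)|\ge c\Delta(u)e^{2|u|}$, which dominates the other term, of size $O(v^2e^{2|u|})$. Finally, $\phi'>0$ on $(-\kappa,\kappa)$ and $\phi'<0$ on $I$. This proves (14).

By (S1) and (7),
$$|\omega|\le Ce^{-|y|},\qquad\|e^{-|y|/2}\omega'\|_{L^2(L)}\le C,\qquad|\omega'|\le C\ \text{ where }\Delta<\varepsilon.\tag{15}$$

Let $\Psi(y)=\int_y^{y+\varepsilon d(y)}EG\,dw$. For fixed $(x,t)$, the integrand is bounded and analytic in the swept region, so $\Psi$ is bounded and Lipschitz. Almost everywhere,
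$$(EG)(y)=(1+\varepsilon d'(y))\,(EG)(y+\varepsilon d(y))-\Psi'(y).$$
Multiply by $\omega$ and integrate over $L$. The first term on the right contributes $O(e^{-ct})$, by (5), (14) and (15). Integrating the second by parts gives
$$\int_L\omega EG\,dw=\sum_{\ell\text{ over }L}\omega_\ell\int_\ell EG\,dw+\int_L\omega'\Psi\,dy+O(e^{-ct}).$$
Here $\omega_\ell$ is the limit of $\omega|_L$ at the foot of $\ell$. For the top line the sum is empty.

By (14), the remainder satisfies
$$\Big|\int_L\omega'\Psi\,dy\Big|\le C\int_0^\varepsilon\!\!\int_L|\omega'(y)|\,|G(y+vd(y))|\,e^{-ctv(v+\Delta(y))e^{2|y|}}\,|dy|\,dv .$$
For fixed $v$, the map $y\mapsto y+vd(y)$ sends $L$ into a horizontal line and has constant derivative in $[\frac34,1]$. So (5) applies to $G(y+vd(y))$.

On the set $\Delta<\varepsilon$, Hölder's inequality in $y$ bounds the double integral by
$$C\int_0^\varepsilon(tv)^{-1+1/p}e^{-ctv^2}dv\le Ct^{-1+1/(2p)}.$$
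On the set where $\Delta\ge\varepsilon$ and $j\le|\operatorname{Re}y|<j+1$, Cauchy–Schwarz with (5) and (15) bounds it by
$$Ce^{j/2}e^j\int_0^\varepsilon e^{-ctve^{2j}}dv\le Ce^{-j/2}t^{-1}.$$
This is summable over $j\ge0$. Hence (13) becomes
$$-2\pi i\,W(+\infty)=\sum_\ell\int_\ell\big([W]+\omega_\ell EG\big)\,dw+O(t^{-1+1/(2p)}).\tag{16}$$

### Step 3. Cancellation on the slits

Put $Z=T^2e^{it\phi}$, so that $Z(-w)=1/Z(w)$. The integrand in (16) equals
$$TF\,\big\{[\eta]+\omega_\ell Z^{-1}\eta^*\big\}\ \text{ on outer slits},\qquad -T^{-1}g\,\big\{[\eta^*]-\omega_\ell Z\eta\big\}\ \text{ on inner slits}.$$
On the two slits at $-\kappa$, substitute $w\mapsto-w$. This exchanges $\eta$ with $\eta^*$, and above with below. Up to sign, the four braces become the following expressions on the four arms of $\gamma_A\cup\gamma_B$:

| arm | $\arg(\kappa-w)$ | brace |
|---|---|---|
| upper half of $\gamma_A$ | $-3\pi/4$ | $[\eta]+\rho(-\kappa)e^{2\pi\nu_0}Z^{-1}\eta^*$ |
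| lower half of $\gamma_A$ | $\pi/4$ | $[\eta]+\rho(-\kappa)Z^{-1}\eta^*$ |
| upper half of $\gamma_B$ | $-\pi/4$ | $[\eta^*]-\rho(\kappa)Z\eta$ |
| lower half of $\gamma_B$ | $3\pi/4$ | $[\eta^*]-\rho(\kappa)e^{2\pi\nu_0}Z\eta$ |

Replace $\eta$ by $A$, $\eta^*$ by $B$, and $Z$ by
$$Z_0=e^{i\Theta}|s|^{2i\nu_0}e^{-2\nu_0\arg(\kappa-w)}e^{s^2/2}.$$
In each row the real exponentials in $\nu_0$ combine to $e^{\pi\nu_0/2}$. **All four expressions then vanish identically, by (10).**

It remains to bound the cost of these replacements. By (4), $it\phi(w)=it\phi(\kappa)+s^2/2+O(t|v|^3)$. By (14), the powers of $Z$ and $Z_0$ that occur are $O(e^{-ctv^2})$. We use (8), (11) and the inequality $|e^\zeta-e^{\zeta_0}|\le|\zeta-\zeta_0|\max(|e^\zeta|,|e^{\zeta_0}|)$. They show that at height $v$ on a slit, the modulus of each brace is at most
$$C\big(v|\log v|+tv^3+t^{-1/2}\big)e^{-ctv^2}\le Ct^{-1/2}(\log t)\,e^{-ctv^2/2}.$$

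By (6), the factors $TF$ and $T^{-1}g$ are $O(v^{-1/p})$. So (16) gives
$$|W(+\infty)|\le Ct^{-1/2}\log t\int_0^\varepsilon v^{-1/p}e^{-ctv^2/2}dv+Ct^{-1+1/(2p)}\le Ct^{-1+1/(2p)}\log t .$$

Finally, solve the formula for $W(+\infty)$ for $q$, and use (12):
$$q(x,t)=e^{-i\alpha}\frac{\eta(-\infty)}{\eta(+\infty)}+O\big(t^{-1+1/(2p)}\log t\big)=e^{-i\alpha}\big(1+t^{-1/2}h\big)+O\big(t^{-1+1/(2p)}\log t\big).$$
Since $p>2$, this proves Theorem 1 for $\xi\in\Xi$, with any $0<\delta<\frac14-\frac1{2p}$. The reflection at the start of Section 2 gives the case $-\xi\in\Xi$. ∎
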